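\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\An}{\mathrm{An}}

\begin{document}

\title{Sharp conditions for non-uniform state space reconstruction and coupling detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which embedding vectors, formed from arbitrary lags of several time series, predict a given variable of a deterministic network. For typical observables the answer is decided, apart from ties, by the mass that the invariant measure gives to boxes with unequal sides. It depends only on how many lags are taken from each series. For acyclic networks we give a progressive embedding scheme that predicts exactly, with a vector longer than the shortest possible by at most the number of subsystems. Mixed vectors can be shorter by an unbounded factor than the attractor dimension, which is the sharp threshold for a single series. Apart from ties, such a saving occurs only for a driven variable. The results are analytical and concern long noise-free records.
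\end{abstract}

\maketitle

\section{Introduction}

Takens' theorem and its fractal extension guarantee that more than $2D$ delays of a typical observable unfold an attractor of dimension $D$ \cite{Takens,SYC}. If a set of probability zero may be ignored, the exact threshold is known. Bara\'nski, Gutman and \'Spiewak showed that more than $D$ delays suffice \cite{BGS20} and that fewer than $D$ do not \cite{BGS24}, where $D$ is the Hausdorff dimension of the invariant measure.

With several time series one must also choose the variables and their lags. Vlachos and Kugiumtzis \cite{VK} proposed adding components one at a time by conditional mutual information, and reading coupling from the variables that enter the vector. Their scheme was supported by simulations and led to several measures of direct coupling \cite{Faes,PMIME}. Forward selection is known to be suboptimal when components are informative only jointly \cite{Runge15}. The consistency theorems for related algorithms \cite{Sun,Runge19} assume faithfulness, which deterministic systems generally violate.

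On the theoretical side, the multivariate theorem of Deyle and Sugihara \cite{DS} allows arbitrary lags. It asks for $2D+1$ components and for observables that are generic on the whole system, which a measurement of a driver is not. Forced systems were treated in \cite{Stark}. Cross mapping \cite{CCM}, its theory \cite{CGS} and dimension-based tests \cite{Benko} use the fact that a response reconstructs its drivers. For the same reason, Granger causality has been regarded as ill-posed for deterministic systems \cite{SS}, a conflict already noted in \cite{VK}. To our knowledge, no earlier result gives a sharp condition for a mixed vector to predict a variable, or the least size of such a vector.

In this work we obtain the sharp condition (Theorem~\ref{th1}). We then find the least size up to rounding and give a progressive scheme that attains it (Theorem~\ref{th2}). That size is a sum of conditional dimensions and can lie far below the threshold of \cite{BGS20,BGS24}. So a driver can help in a deterministic system, by shortening the vector needed for exact prediction.

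The proofs use polynomial perturbations as in \cite{SYC,HK,BGS20} and the energy method for projections \cite{Mattila}, which was applied to Cartesian products in \cite{LM}. Recovering variables one after another is an idea from distributed source coding \cite{SW,Hagh}. The new ingredient is the use of boxes whose sides shrink at different rates.

In Sec.~\ref{s2} we fix the setting. In Sec.~\ref{s3} we derive the criterion, the scheme and the coupling measure. Two exactly solvable systems are studied in Sec.~\ref{s4}, and the scope of the results is discussed in Sec.~\ref{s5}.

\section{State space reconstruction}\label{s2}

\subsection{Multivariate time series}

Let $T$ be an invertible ergodic measure-preserving map of a standard probability space $(\Omega,\mu)$. Each of $p$ variables has a state $z_i(\omega)$ in a compact set $K_i\subset\mathbb R^{N_i}$, scaled to diameter at most one. It is recorded as
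\[
x_{i,n}=h_i\big(z_i(T^n\omega)\big).
\]
Here $z_i$ is the state of the autonomous system that generates the variable, so for a response it includes the states of its drivers. Formally, $z_i\circ T=T_i\circ z_i$ for a bi-Lipschitz bijection $T_i$ of $K_i$. This covers diffeomorphisms and sampled smooth flows. We assume that the law of $z_i$ has no atoms. By ergodicity, the periodic points of $T_i$ then have measure zero.

A \emph{component} is a pair $g=(i,l)$ with $-1\le l\le L$. We write $Z_g=z_i\circ T^{-l}$ and $X_g=h_i(Z_g)$. For a set $U$ of components, $Z_U$ and $X_U$ are the corresponding vectors, and $z_J$ is defined likewise for a set $J$ of variables. An \emph{embedding vector} is a set $\mathbf b$ of components with $l\ge0$. Let $m_i$ be the number of its components that come from variable $i$.

We say that $\mathbf b$ \emph{predicts} $j$ if $x_{j,n+1}=X_{(j,-1)}$ is almost surely a function of $X_{\mathbf b}$. We say that it \emph{fails} for $j$ if the conditional law of $x_{j,n+1}$ given $X_{\mathbf b}$ almost surely has no atoms.

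\subsection{Typical observables}

Fix any Lipschitz functions $h_i^0$ on $K_i$. Let $h_i$ be $h_i^0$ plus a polynomial of degree at most $2L+3$, and collect all the coefficients in a vector $\alpha$. A statement holds for \emph{typical} observables if it holds for Lebesgue almost every $\alpha$. This is the notion of prevalence used in \cite{SYC,BGS20}. There are finitely many embedding vectors, so our statements hold for all of them simultaneously.

\subsection{Problems of progressive reconstruction}

The scheme of \cite{VK} maximizes the mutual information $I(\mathbf x_F;\mathbf b_k)$ between a future vector and the embedding vector at step $k$. It stops and returns $\mathbf b_{k-1}$ when
\begin{equation}\label{stop}
I(\mathbf x_F;\mathbf b_{k-1})/I(\mathbf x_F;\mathbf b_k)>A ,
\end{equation}
with, for instance, $A=0.95$. Three questions remain open there: which vectors are adequate, whether the returned vector is one of them, and how far it is from the shortest. We show in Sec.~\ref{torus} that the returned vector can be inadequate for every $A<1$, even with exact mutual information.

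\section{Proposed state space reconstruction}\label{s3}

\subsection{Criterion for non-uniform multivariate reconstruction}

For radii $r\in(0,1]^U$ put $|r|=\prod_{g\in U}r_g$. The box with center $c$ is
\[
B(c,r)=\{\omega':\ |Z_g(\omega')-c_g|\le r_g\ \text{ for all } g\in U\}.
\]
For a probability measure $\nu$ on $\Omega$ define the \emph{box exponent}
\begin{equation}\label{gamma}
\gamma_\nu(U,\omega)=\sup\Big\{s\ge0:\ \sup_r\ |r|^{-s}\,\nu\big(B(Z_U(\omega),r)\big)<\infty\Big\}.
\end{equation}
Taking some radii equal to one shows that the exponent cannot decrease when $U$ is replaced by a subset.

Let $\gamma(U|S)$ be this exponent when $\nu$ is the conditional measure of $\mu$ given $Z_S$, taken at $\omega$. Conditioning on $Z_S$ is the same as conditioning on $z_J$, where $J$ is the set of variables present in $S$. This $\sigma$-algebra is invariant, so $T$ maps conditional measures to conditional measures. Also, $T$ changes each side of a box by a bounded factor. Hence $\gamma(U|S)$ is invariant, and by ergodicity it is almost surely constant.

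The lags of one variable are bi-Lipschitz images of each other. Up to constants, a box therefore depends only on the least radius $\rho_i$ used for each variable. For given $\rho_i$, the product $|r|$ is smallest when all radii of variable $i$ equal $\rho_i$. So if $U$ has $m_i$ lags of variable $i$, then $\gamma(U|S)$ is the supremum of the $s$ for which
\begin{equation}\label{counts}
\nu\big\{|z_i-z_i(\omega)|\le\rho_i\ \text{ whenever } m_i>0\big\}\le C(\omega)\prod_i\rho_i^{\,s m_i}
\end{equation}
for all radii. In particular, $m$ lags of one variable have exponent $d(i|J)/m$. Here $d(i|J)$ is the lower local dimension of the conditional law of $z_i$ given $z_J$. We write $D_i=d(i|\emptyset)$, which is the Hausdorff dimension of the law of $z_i$.

Given $\mathbf b$, start from $S=\emptyset$. While $S\neq\mathbf b$ and $\gamma(\mathbf b\setminus S|S)<1$, add to $S$ a nonempty set $U\subset\mathbf b\setminus S$ that is minimal under inclusion with $\gamma(U|S)<1$. We speak of a \emph{tie} if the process ends with $\gamma(\mathbf b\setminus S|S)=1$.

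\begin{theorem}\label{th1}
Let $\mathbf b$ contain a lag of variable $j$, and let the observables be typical. If the final set $S$ contains a lag of $j$, then $X_{\mathbf b}$ determines $z_j$ and so $\mathbf b$ predicts $j$. If it does not, and there is no tie, then $\mathbf b$ fails for $j$.
\end{theorem}

By Eq.~\eqref{counts}, the verdict depends only on $(m_1,\ldots,m_p)$. For three series with ten candidate lags each, the $27405$ vectors of size four reduce to $15$ cases. For $p=1$ the theorem gives the threshold $D_1$ of \cite{BGS20,BGS24}, with arbitrary lags.

\subsection{Derivation of the criterion}

The three lemmas below use no dynamics. They hold for any probability measure $\nu$ under which different lags of the same variable are almost surely distinct. We take $\alpha$ uniform on an arbitrary cube centered at the origin, with probability $\mathbb P$ and expectation $\mathbb E$. The $h_i$ then share a Lipschitz constant $\lambda$. Constants $C$ never depend on the radii.

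Fix a set $E$ of components. Call $\omega$ \emph{$\delta$-separated} if $|Z_g(\omega)-Z_{g'}(\omega)|\ge\delta$ for all distinct $g,g'\in E$ of the same variable. For two points put
\[
\Delta_g=X_g(\omega')-X_g(\omega),\qquad
\ell_g=\min_{g'}|Z_g(\omega')-Z_{g'}(\omega)|,
\]
where $g'$ runs over the components in $E$ of the same variable as $g$, including $g$.

\begin{lemma}\label{l1}
If $\omega,\omega'$ are $\delta$-separated and $e\in E$, then for all positive radii
\[
\mathbb P\big(|\Delta_g|\le r_g\ \forall g\in E\big)\le C_\delta\,
\min\Big(1,\frac{r_e}{|Z_e(\omega')-Z_e(\omega)|}\Big)\prod_{g\ne e}\min\Big(1,\frac{r_g}{\ell_g}\Big).
\]
\end{lemma}

\emph{Proof.} Discard the conditions whose factor on the right equals one. For each remaining $g\neq e$ put $y=Z_g(\omega')$ and
\[
Q_g(z)=\ell_g\prod_w\frac{\langle z-w,\,y-w\rangle}{|y-w|^2}.
\]
Here $w$ runs over the points $Z_{g'}(\omega)$ and $Z_{g'}(\omega')$ of the same variable, with $Z_g(\omega')$ itself omitted. The degree is at most $2L+3$. By separation, at most one $w$ is closer to $y$ than $\delta/2$, and its distance is then $\ell_g$. So the coefficients of $Q_g$ are bounded in terms of $\delta$. Adding $t_gQ_g$ to the observable changes $\Delta_g$ by $t_g\ell_g$ and leaves all other differences unchanged.

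For $e$, take $Q_e(z)=\langle z,v\rangle$, with $v$ the unit vector along $Z_e(\omega')-Z_e(\omega)$. Adding $t_eQ_e$ changes $\Delta_e$ by $t_e|Z_e(\omega')-Z_e(\omega)|$, and may change the other differences.

The dependence on $t$ is thus triangular. For any starting $\alpha$, the conditions confine $t_e$ to an interval of length $2r_e/|Z_e(\omega')-Z_e(\omega)|$. Given $t_e$, they confine each $t_g$ to an interval of length $2r_g/\ell_g$. Now integrate over $t$ in the unit cube and over $\alpha$ in a cube enlarged by a constant. Translation invariance of Lebesgue measure gives the bound. $\square$

Call a set $G$ \emph{$s$-regular} for $U$ if $\nu(G\cap B(c,r))\le C|r|^s$ for all centers and radii. The set where the inner supremum in Eq.~\eqref{gamma} is at most a given constant is $s$-regular. Indeed, a box that meets this set lies in a box of doubled radii centered at one of its points. So if $\gamma_\nu(U,\cdot)>s$ almost everywhere, countably many $s$-regular sets cover almost all of $\Omega$.

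Let $G$ be $s$-regular for $U\subset E$. For $r\in(0,1]$ and $\ell\in[0,1]$ we have
\[
\min(1,r/\ell)\le2\sum_{k\ge0,\ 2^{-k}\ge r} r2^{k}\,\mathbf 1[\ell\le2^{-k}].
\]
For fixed $\omega$, the set $\{\omega':\ell_g\le2^{-k_g}\ \forall g\in U\}$ is a union of boundedly many boxes. Summing the geometric series gives, uniformly in $\omega$,
\begin{align}
\int_G\prod_{g\in U}\min(1,r_g/\ell_g)\,d\nu(\omega')&\le C|r|^s &&\text{if } s<1,\label{k1}\\
\int_G\prod_{g\in U}\ell_g^{-1}\,d\nu(\omega')&\le C &&\text{if } s>1.\label{k2}
\end{align}
For Eq.~\eqref{k2}, the same sum bounds the integral in Eq.~\eqref{k1} by $C|r|$. Divide by $|r|$ and let the radii decrease to zero.

\begin{lemma}\label{l2}
Let $e\in U$ and $s<1$. Suppose that almost everywhere $\gamma_\nu(U,\cdot)<s$ and, if $U\ne\{e\}$, also $\gamma_\nu(U\setminus\{e\},\cdot)\ge1$. Then for almost every $\alpha$, $Z_e$ is $\nu$-almost surely a function of $X_U$.
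\end{lemma}

\emph{Proof.} Take $E=U$ and $s<s'<1$. For $k\in\mathbb N^U$ let $r^k=(2^{-k_g})_{g\in U}$. Call $\omega$ \emph{$k$-heavy} if $\nu(B(Z_U(\omega),r^k))\ge|r^k|^s$. Since $\gamma_\nu(U,\cdot)<s$, almost every point is $k$-heavy for infinitely many $k$.

Let $\Omega_1,\Omega_2$ be sets of $\delta$-separated points on which the values of $Z_e$ are at least $\delta$ apart. Let $\Omega_2$ be $s'$-regular for $U\setminus\{e\}$.

For each $k$, choose a maximal family of $k$-heavy points $\omega_a\in\Omega_1$ with disjoint boxes. It has at most $|r^k|^{-s}$ members. Let $N_k\subset\mathbb R^U$ be the union of the rectangles with centers $X_U(\omega_a)$ and half-sides $2\lambda r^k_g$. By maximality, $X_U$ maps every $k$-heavy point of $\Omega_1$ into $N_k$. So it maps almost every point of $\Omega_1$ into the set $N$ of points that lie in infinitely many $N_k$.

On the other hand, Lemma~\ref{l1} and Eq.~\eqref{k1} give
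\[
\mathbb E\,\nu\big(\Omega_2\cap\{X_U\in N_k\}\big)\le C|r^k|^{-s}\,\frac{r^k_e}{\delta}\prod_{g\ne e}(r^k_g)^{s'}\le C'|r^k|^{s'-s}.
\]
This is summable over $k\in\mathbb N^U$. By the Borel--Cantelli lemma, for almost every $\alpha$, almost every point of $\Omega_2$ is mapped outside $N$.

Outside a null set, any two points with different $Z_e$ belong to one of countably many such pairs $(\Omega_1,\Omega_2)$. To see this, restrict $Z_e$ to rational balls and use the countable cover by regular sets. Hence, on a set of full measure, equal values of $X_U$ imply equal values of $Z_e$. By inner regularity, the resulting function can be taken to be Borel. $\square$

\begin{lemma}\label{l3}
Suppose that countably many sets, $s$-regular for $U$ with $s>1$, cover almost all of $\Omega$ (no condition if $U$ is empty). Let $f\notin U$, and let the law of $Z_f$ under $\nu$ have no atoms. Then for almost every $\alpha$, the conditional law of $X_f$ given $X_U$ almost surely has no atoms.
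\end{lemma}

\emph{Proof.} Take $E=U\cup\{f\}$. Split almost all of $\Omega$ into countably many disjoint sets $G$, each $s$-regular and $\delta$-separated for some $\delta$. A mixture of laws without atoms has no atoms, so it is enough to treat the restriction of $\nu$ to one $G$. Put
\[
V_{n,k}=2^{k|U|}\sum_{Q,I}\nu\big(G\cap\{X_U\in Q,\ X_f\in I\}\big)^2 ,
\]
where $Q$ runs over dyadic cubes of side $2^{-k}$ and $I$ over dyadic intervals of length $2^{-n}$. Lemma~\ref{l1} with $e=f$ gives
\[
\mathbb E V_{n,k}\le C\iint_{G\times G}\min\Big(1,\frac{2^{-n}}{|Z_f(\omega')-Z_f(\omega)|}\Big)\prod_{g\in U}\ell_g^{-1}\,d\nu\,d\nu=:\eta_n .
\]
Almost every pair has different values of $Z_f$. By Eq.~\eqref{k2} and dominated convergence, $\eta_n$ is finite and tends to zero.

The quantity $V_{n,k}$ is nondecreasing in $k$ and nonincreasing in $n$. So for almost every $\alpha$, $V_n=\sup_kV_{n,k}$ is finite and decreases to zero. By $L^2$ martingale convergence, the law of $X_U$ on $G\cap\{X_f\in I\}$ has a density $\varphi_I$, and $V_n=\int\sum_I\varphi_I^2$. Therefore $\sum_I\varphi_I^2$ decreases to zero almost everywhere. A conditional atom of mass $w$ would keep this sum above $w^2\varphi^2$, where $\varphi$ is the density of $X_U$ on $G$. So there are no atoms. $\square$

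We apply Lemmas~\ref{l2} and \ref{l3} to conditional measures, where the exceptional set of $\alpha$ depends on the measure. This causes no difficulty. For bounded random vectors $W$ and $X$, consider
\[
\lim_{n\to\infty}\lim_{k\to\infty}\sum_{Q,I}\frac{\nu(W\in I,\ X\in Q)^2}{\nu(X\in Q)},
\]
with dyadic cubes as above and $0/0=0$. By martingale convergence, this is the expected sum of the squared atoms of the law of $W$ given $X$. It equals one exactly when $W$ is a function of $X$, and zero exactly when there are no atoms. It is jointly measurable in $\alpha$ and the conditional measure. By Fubini's theorem, both lemmas therefore hold with $Z_S$ added to the known data.

\emph{Proof of Theorem~\ref{th1}.} Each added set $U$ is minimal, so Lemma~\ref{l2} applies to every $e\in U$, conditionally on $Z_S$. Thus $Z_U$ is a function of $(Z_S,X_U)$. By induction, the final $Z_S$ is a function of $X_{\mathbf b}$. If $S$ contains a lag of $j$, this determines $z_j$.

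Otherwise $U=\mathbf b\setminus S$ contains a lag of $j$, and $\gamma(U|S)>1$ because there is no tie. By monotonicity that lag has a positive exponent, so $z_j$ has no atoms given $Z_S$. By Lemma~\ref{l3} with $f=(j,-1)$, $x_{j,n+1}$ has no atoms given $(Z_S,X_U)$. The same holds given $X_{\mathbf b}$, which is a function of these. $\square$

We record the case of one variable:
\begin{equation}\label{one}
\text{any } m>d(i|J) \text{ lags of variable } i, \text{ together with } z_J, \text{ determine } z_i .
\end{equation}
This is Lemma~\ref{l2} applied to $\lfloor d(i|J)\rfloor+1$ of the lags.

\subsection{Progressive embedding scheme}

Now let the variables come from an acyclic network of $p$ subsystems with states $u_1,\ldots,u_p$. Subsystems in a feedback loop count as one. Let $\An(k)$ consist of $k$ and all its direct or indirect drivers, so that $z_k=(u_i)_{i\in\An(k)}$. A set $J$ is \emph{closed} if it contains $\An(k)$ for each $k\in J$. We assume the usual Markov condition:

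\medskip\noindent
(M) Given the states of its drivers, $u_k$ is independent of the states of the other subsystems that it does not drive, directly or indirectly.
\medskip

This holds automatically for a driver--response pair and for a chain. Put
\[
d_k=d\big(k\,|\,\An(k)\setminus\{k\}\big),\qquad \Lambda_j=\sum_{k\in\An(j)}d_k .
\]
Thus $d_k$ is the dimension left to subsystem $k$ once its drivers are known. It vanishes under generalized synchronization.

Condition (M) has two consequences for a closed set $J$ with $k\notin J$. If $J$ contains all drivers of $k$, then $d(k|J)=d_k$. If $d_k>0$, then $u_k$ has no atoms given $z_J$.

Take $L+1>\max_iD_i$. The scheme for a target $j$ uses only the time series, and knows neither the network nor the dimensions.
\begin{enumerate}
\item Let $\mathcal R$ be the set of variables predicted by the lags $0,\ldots,L$ of variable $j$. Set $\mathbf b=\emptyset$.
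\item For each $i\in\mathcal R$ not yet predicted by $\mathbf b$, find the least $n_i$ such that $\mathbf b$ together with the lags $0,\ldots,n_i-1$ of $i$ predicts $i$. Add to $\mathbf b$ a block with the smallest $n_i$.
\item Repeat step 2 until $\mathbf b$ predicts $j$.
\end{enumerate}
Step 1 is a cross mapping test in the sense of \cite{CCM,CGS}. Step 2 differs from \cite{VK} in that it adds a whole block and judges it by the prediction of its own variable. The scheme makes $O(p^2L)$ tests.

\begin{theorem}\label{th2}
Under (M), the following hold for typical observables.

(a) Every embedding vector with fewer than $\Lambda_j$ components fails for $j$.

(b) The scheme returns a vector that predicts $j$ and has at most $\Lambda_j+p$ components.

(c) If all $d_k>0$, then $\mathcal R=\An(j)$. So the drivers of $j$ are identified exactly, and no other variable besides $j$ enters the vector.
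\end{theorem}

\emph{Proof of (a).} Among closed sets, let $J$ minimize $\sum_{k\in J}(d_k-m_k)$, and take it maximal under inclusion. The minimum is at most zero, as the empty set is closed. If $j$ were in $J$, we would have $|\mathbf b|\ge\sum_Jm_k\ge\sum_Jd_k\ge\Lambda_j$. So $j\notin J$.

By maximality, $\sum_{J'\setminus J}d_k>\sum_{J'\setminus J}m_k$ for every closed $J'\supsetneq J$. Taking $J'=J\cup\An(j)$ shows that some $k\in\An(j)\setminus J$ has $d_k>0$. Hence $z_j$ has no atoms given $z_J$.

Choose $s>1$ and numbers $d_k'\ge0$, with $d_k'<d_k$ unless both vanish, such that
\begin{equation}\label{slack}
\sum_{k\in J'\setminus J}d_k'\ge s\sum_{k\in J'\setminus J}m_k\qquad\text{for all closed } J'\supset J .
\end{equation}
Let $G$ be the set where, for every $k\notin J$ and every $\rho$, the law of $u_k$ given its drivers gives mass at most $C_0\rho^{d_k'}$ to the ball of radius $\rho$ around $u_k(\omega)$. These sets exhaust almost all of $\Omega$ as $C_0$ grows.

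Let $\nu$ be the conditional measure given $z_J$. Integrate over the remaining $u_k$ one at a time, responses before their drivers. The condition on $k$ in $G$ involves only $z_k$, so (M) gives, for all centers and radii,
\begin{equation}\label{prod}
\nu\big(G\cap\{|u_k-c_k|\le\rho_k\ \forall k\notin J\}\big)\le C\prod_{k\notin J}\rho_k^{d_k'} .
\end{equation}

Let $U$ be the part of $\mathbf b$ from variables outside $J$, and consider a box for $U$ with radii $r$. For $k\notin J$, let $\rho_k$ be the least $r_g$ over the components $g=(i,l)\in U$ with $k\in\An(i)$. Put $\rho_k=1$ if there are none. By the bi-Lipschitz property, the box confines each $u_k$ to a ball of radius $C\rho_k$. The sets $J_t=J\cup\{k:\log(1/\rho_k)>t\}$ are closed, so Eq.~\eqref{slack} gives
\[
\sum_{k\notin J}d_k'\log\frac1{\rho_k}=\int_0^\infty\!\!\sum_{k\in J_t\setminus J}\!d_k'\,dt\ \ge\ s\sum_{k\notin J}m_k\log\frac1{\rho_k}\ \ge\ s\log\frac1{|r|}.
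\]
With Eq.~\eqref{prod}, this shows that $G$ is $s$-regular for $U$. By Lemma~\ref{l3}, $x_{j,n+1}$ has no atoms given $(z_J,X_U)$, and hence none given $X_{\mathbf b}$.

\emph{Proof of (b) and (c).} We begin with an observation. Suppose that $x_{i,n+1}$ is a function of some $z_J$ and of the last $m\ge0$ values of variable $i$. Shifting this relation forward repeatedly shows that all later values of variable $i$ are functions of the same data. By Eq.~\eqref{one}, $L+1$ of those values determine $z_i$. So these data determine $z_i$.

The lags used in step 1 carry exactly the information in $z_j$, by Eq.~\eqref{one}. The observation with $m=0$ shows that $\mathcal R$ is the set of $i$ for which $z_i$ is a function of $z_j$. This set is closed and contains $\An(j)$. If $k\notin\An(j)$ and $d_k>0$, then $u_k$ has no atoms given $z_j$, so $k\notin\mathcal R$. This proves (c), and in general it gives $\sum_{k\in\mathcal R}d_k=\Lambda_j$.

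In step 2, each $n_i$ exists and is at most $L+1$, by Eq.~\eqref{one}. Let $J$ be the closed set of variables whose state is a function of the current $X_{\mathbf b}$. By the observation and induction, $X_{\mathbf b}$ and $z_J$ always carry the same information, and $J$ is exactly the set of variables already predicted.

Suppose that step 2 selects $i$. Choose $k\in\An(i)\setminus J$ all of whose drivers lie in $J$. Then $k\in\mathcal R$ was also a candidate, and $d(k|J)=d_k$. Hence
\[
n_i\le n_k\le\lfloor d_k\rfloor+1 .
\]
After the step, $k$ belongs to $J$, so no $k$ is chosen twice. The scheme therefore stops, with at most $\sum_{k\in\mathcal R}(\lfloor d_k\rfloor+1)\le\Lambda_j+p$ components. $\square$

The tests can be made on a single record. Partition the embedding space into dyadic cells, and predict by the sample mean in each cell. As the record grows and then the cells shrink, the mean square error tends to the expected conditional variance. This follows from the ergodic theorem and martingale convergence. There are finitely many tests. So for any positive tolerance below the least nonzero limit, fine enough cells and then a long enough record almost surely reproduce all decisions of the scheme.

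One may prefer to let $h_k$ depend on the subsystem's own state $u_k$ alone. The lemmas then apply with $Z_{(k,l)}=u_k\circ T^{-l}$, provided that these lags are almost surely distinct. Once the drivers of $k$ are fixed, these lags are bi-Lipschitz images of each other, so $\lfloor d_k\rfloor+1$ of them determine $u_k$. Taking this many lags of each $k\in\An(j)$ thus still predicts $j$. We do not claim the rest of Theorem~\ref{th2} for such \emph{local} observables.

\subsection{Detection of coupling using non-uniform multivariate embedding}

Let $M_j^{\rm own}$ be the least size of a vector of lags of $j$ that predicts $j$. Let $M_j$ be the least size when all variables are allowed. Theorems~\ref{th1} and \ref{th2} give
\[
D_j\le M_j^{\rm own}\le\lfloor D_j\rfloor+1,\qquad \Lambda_j\le M_j\le\Lambda_j+p .
\]
In analogy with the measure $R$ of \cite{VK}, define
\[
R_j^*=1-M_j/M_j^{\rm own}.
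\]
If $j$ has no driver, then $\Lambda_j=D_j$. Provided that $D_j$ is not an integer, this forces $R_j^*=0$, however many responses of $j$ are offered as candidates. So \emph{a strictly shorter mixed vector proves that $j$ is driven}. This does not conflict with Takens' theorem, since both vectors predict exactly.

For a driver $1$ and a response $2$, the saving in components is $D_2-D_1-d_2$ up to rounding. This is the amount by which dimension conservation, in the sense of \cite{Furst}, fails. For such a pair the criterion takes a simple form. For $0\le\theta\le1$ put
\[
D(\theta)=\liminf_{\varepsilon\to0}\frac{\log\mu\{|z_1-z_1(\omega)|\le\varepsilon,\ |z_2-z_2(\omega)|\le\varepsilon^\theta\}}{\log\varepsilon},
\qquad
\Gamma=\inf_\theta\frac{D(\theta)}{m_1+\theta m_2}.
\]
As before, $D(\theta)$ is almost surely constant, and $D(0)=D_1$, $D(1)=D_2$.

\begin{corollary}\label{c1}
Let $m_1,m_2\ge1$ and let the observables be typical. The vector predicts the response if $\Gamma<1$ and $m_2>d_2$. It fails if $\Gamma>1$ or $m_2<d_2$.
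\end{corollary}

\emph{Proof.} Since $z_1$ is part of $z_2$, only radii $\rho_1\le\rho_2$ matter in Eq.~\eqref{counts}. Write them as $\varepsilon$ and $\varepsilon^\theta$. Clearly $\gamma(\mathbf b|\emptyset)\le\Gamma$.

Conversely, let $s<s'<\Gamma$, and round $\theta$ down to a finite grid of mesh $\eta$. This enlarges the box, so its mass is at most $C\varepsilon^{s'(m_1+\theta m_2-\eta m_2)}$. As $m_1\ge1$, this is at most $C\varepsilon^{s(m_1+\theta m_2)}$ for small $\eta$. Hence $\gamma(\mathbf b|\emptyset)=\Gamma$.

If $\Gamma<1$, Lemma~\ref{l2} recovers $z_1$ or $z_2$, and so in either case $z_1$. If also $m_2>d_2$, Eq.~\eqref{one} recovers $z_2$. If $\Gamma>1$, apply Lemma~\ref{l3} to $\mu$. If $m_2<d_2$, apply it to the lags of the response, conditionally on $z_1$. $\square$

\section{Examples and results}\label{s4}

\subsection{Periodically switched toral map}\label{torus}

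We first compare the scheme with the rule \eqref{stop}, using $\mathbf x_F=x_{n+1}$ as is done for maps in \cite{VK}. Let $\sigma_n$ alternate between $0$ and $1$, and let
\[
w_{n+1}=5w_n-6w_{n-1}+w_{n-2}\pmod 1 .
\]
The state is $(\sigma_n,w_n,w_{n-1},w_{n-2})$, with the uniform measure. The polynomial $t^3-5t^2+6t-1$ has one root in each of $(0,1)$, $(1,2)$ and $(2,4)$. So the toral map is mixing, the whole system is ergodic, and $D=3$. Fix $L\ge3$ and take $h^0=\sigma_n+\mathrm{dist}(w_n,\mathbb Z)$.

Generalized Vandermonde matrices with distinct positive nodes are nonsingular. Hence the values of $w$ at any three distinct times define a finite covering of the torus by itself. In these coordinates the torus splits into cubes of side $1/2$, and on each cube the three values of $h^0$ form an isometry for the maximum norm.

Fix $0<\eta<1/4$. Let $h-h^0$ be so small in the Lipschitz norm that it is bounded by $\eta$ and perturbs each of these finitely many isometries by an $\eta$-Lipschitz map. Then every component determines $\sigma_n$. Given $\sigma_n$, each component lies in an interval of length $1/2+2\eta$, and any three have a joint density at most $8(1-\eta)^{-3}$. Bounding the differential entropies gives, for any vectors with one and two components,
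\[
I(x_{n+1};\mathbf b_1)\ge\log2,\qquad I(x_{n+1};\mathbf b_2)\le\log2+3\log\frac{1+4\eta}{1-\eta}.
\]

For any $A<1$ and small enough $\eta$, the rule \eqref{stop} therefore returns a single component. That component does not predict $x_{n+1}$, which has a density and shares only finite information with it. This happens on an open set of observables. For typical observables in the same set, our scheme predicts exactly with at most four components.

\subsection{Driven horseshoe}

Let $\xi_n$ be uniform on $\{0,1\}^q$ and $\zeta_n$ uniform on $\{0,1\}$, all independent, and let $T$ be the shift. For $a>1$ define
\[
P_a\xi=\sum_{k\ge0}2^{-ak}\xi_{n-k},\qquad F_a\xi=\sum_{k\ge0}2^{-ak}\xi_{n+1+k}.
\]
The driver is the linear horseshoe $u_1=(F_a\xi,P_a\xi)$. The response is $u_2=(F_c\zeta,P_c\zeta,v)$ with $c>1$. It has a horseshoe of its own and a filter forced by the driver,
\[
v_{n+1}=2^{-\beta}v_n+\xi_{n+1},\qquad 1<\beta<a ,
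\]
so that $v=P_\beta\xi$. It is known that slow filters raise the dimension of an attractor \cite{Badii}.

Two values of $P_a\xi$ or $F_a\xi$ whose symbols first differ at index $k$ are at distance comparable to $2^{-ak}$. So the dynamics is bi-Lipschitz. A box with radii $\varepsilon=2^{-t}$ and $\varepsilon^\theta$ fixes, up to a bounded number of symbols,
\begin{itemize}
\item $t/a$ future symbols of $\xi$,
\item $\max(t/a,\theta t/\beta)$ past symbols of $\xi$,
\item $\theta t/c$ symbols of $\zeta$ on each side.
\end{itemize}
Hence $D_1=2q/a$, $d_2=2/c$ and
\[
D(\theta)=D_1+\theta d_2+q\max(0,\ \theta/\beta-1/a).
\]
This function is piecewise linear, with one corner at $\theta=\beta/a$. By Corollary~\ref{c1}, and apart from equalities, a vector with $m_1,m_2\ge1$ predicts the response exactly when $m_2>d_2$ and
\begin{equation}\label{region}
(m_1-D_1)+\frac{\beta}{a}(m_2-d_2)>0\qquad\text{or}\qquad m_1+m_2>D_2 .
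\end{equation}
In the first condition, a spare lag of the response is worth $\beta/a$ lags of the driver. This ratio of contraction rates is the H\"older exponent of $v$ as a function of $u_1$, as in weak generalized synchronization \cite{Pyragas,HOY}.

\emph{Unbounded saving.} Take $a=4q$, $\beta=2$ and $c=4$. Then $D_1=d_2=1/2$ and $D_2=q/2+3/4$. The scheme returns the two components $(x_{1,n},x_{2,n})$ for every $q$, whereas lags of the response alone require more than $q/2$. So $R_2^*\to1$ as $q\to\infty$, while $R_1^*=0$. This does not contradict \cite{BGS24}, because a function of the driver alone is not a typical observable of the joint system.

The gap persists for local observables. Two components still suffice, by the last paragraph of Sec.~\ref{s3}\,C. Each lag of $u_2$ gives mass at most $C\rho^{(q+1)/2}$ to balls of radius $\rho$. So a box for $m$ such lags has mass at most $C|r|^{(q+1)/(2m)}$, and by Lemma~\ref{l3} they fail when $m<(q+1)/2$.

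\emph{Unequal sides are needed.} Take $q=21$, $a=40$, $\beta=4$ and $c=8$. Then $D_1=1.05$, $d_2=0.25$ and $D_2=6.025$. One lag of the driver is fewer than $D_1$, and two components are fewer than $D_2$. Nevertheless $(x_{1,n},x_{2,n})$ predicts the response, because the first expression in Eq.~\eqref{region} equals $0.025$. The response alone needs seven lags, and the count $2D_2$ of the classical theorems exceeds twelve.

\emph{Synchronized case.} If $\zeta$ is removed from the first parameter set, the response is a function of the driver. Cross mapping then succeeds in both directions, a case that the test of \cite{SS} does not separate from mutual coupling. Here $M_1=M_1^{\rm own}=M_2=1$ and $M_2^{\rm own}>q/2$. So for $q\ge2$ we have $R_2^*>0=R_1^*$, which gives the direction.

\section{Discussion}\label{s5}

For typical observables, the adequacy of a non-uniform multivariate embedding is decided by box exponents. The single-series threshold $D_j$ is replaced, up to rounding, by the sum $\Lambda_j$ of conditional dimensions. The proposed scheme reaches this size to within one component per subsystem and predicts exactly. When all conditional dimensions are positive, it admits no irrelevant variable. The information criterion of \cite{VK} can stop at an inadequate vector on an open set of observables.

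The two ways of detecting coupling complement each other. Step 1 finds all direct and indirect drivers when the conditional dimensions are positive. It does not separate direct from indirect links, in agreement with \cite{CGS}. The measure $R^*$ remains useful under synchronization, but it is one-sided and can vanish for a coupled pair in which dimension is conserved.

Ties are left undecided, as is the case $m=D$ in \cite{BGS20,BGS24}. Theorem~\ref{th2} requires condition (M) and observables that are typical as functions of a subsystem together with its drivers.

Finally, the results concern noise-free data in the limit of long records, and we report no simulations. The predictor is shown only to be measurable, and with fewer than $D_j$ components it may be very sensitive to noise. The particular lags, irrelevant here, do matter at finite resolution. We therefore do not claim better performance than \cite{VK} on short noisy records. For such data, the counts obtained here could serve as constraints on a choice of lags by mutual information.

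\end{document}
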